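\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Quasi-periodic Euler flows in every dimension]{An elementary construction of quasi-periodic Euler flows in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Peralta-Salas and Torres de Lizaur proved that every linear flow on a torus embeds, without translation symmetry, into the incompressible Euler equations on $\T^d$ when $d=3$ or $d$ is even. For $d=3$ their proof rests on Gavrilov's compactly supported steady flow. We give a one-page proof that uses only calculus and works for all $d\ge2$. For $d\ge 3$ the solutions are built from cosines and cutoff functions of one variable, and their pressure is zero. We also extend the density theorem of the same authors from $d=2$ to all dimensions.
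\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$. We consider the Euler equations
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \Div u=0\qquad\text{on }\T^d .
\end{equation}
Smooth solutions are determined by their initial data, by the usual energy estimate. Let $X$ be the space of smooth divergence-free vector fields on $\T^d$. As in \cite{EPT}, a map $U:\T^N\to X$ is \emph{non-symmetric} if no field $U(\theta)$ is invariant under a one-parameter group of translations. Equivalently, $\xi\cdot\nabla U(\theta)\not\equiv0$ for all $\theta\in\T^N$ and all $\xi\in\R^d\setminus\{0\}$.

\begin{theorem}\label{main}
Let $d\ge2$, $N\ge1$ and $\nu\in\R^N$. There is a smooth non-symmetric embedding $U:\T^N\to X$ such that, for every $\theta\in\T^N$, the solution of \eqref{euler} with initial datum $U(\theta)$ is $u(t)=U(\theta+\nu t)$. If $d\ge3$, its pressure is zero.
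\end{theorem}

\subsection*{Previous results}
The case $d=2$ is due to Crouseilles and Faou \cite{CF}, who let radial vortices drift along strips on which a shear flow is constant. Enciso, Peralta-Salas and Torres de Lizaur \cite[Theorem~1.1]{EPT} obtained the embedding for $d=3$ and for even $d$, with nonconstant pressure. They replace the vortices by smooth compactly supported steady flows on $\R^d$. For lack of such flows, they left odd $d\ge5$ open.

For $d=3$ the existence of such a flow is a theorem of Gavrilov \cite{G}. It was reproved by Constantin, La and Vicol \cite{CLV} through the Grad--Shafranov equation, and recently by Enciso and Fern\'andez \cite{EF} using elliptic regularity and degree theory. The almost-periodic solutions of Franzoi and Montalto \cite{FM} use the same building blocks as \cite{EPT} and have the same restriction on $d$. I know of no earlier proof of Theorem~\ref{main} for $d=3$ that avoids Gavrilov's theorem.

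\subsection*{What is new}
Compactly supported steady flows in dimension $d\geq3$ are not needed. The single formula \eqref{U} proves Theorem~\ref{main} for all $d\ge3$, including the odd dimensions left open in \cite{EPT}. For $d=2$ we keep the construction of \cite{CF} and verify it in a few lines. Section~\ref{sec:main} is the complete proof.

Formula \eqref{U} combines three known ideas. The first is the pressureless flow
\[
\bigl(0,\;F(x_1),\;h(x_1,x_2-tF(x_1))\bigr)
\]
of DiPerna and Majda \cite{DM}. The second, from \cite{CF}, is to make $F$ constant on several layers. If $h$ is supported in these layers, each layer contributes one frequency. The third is that shears in different directions can be added when their supports are disjoint, as in the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. This lets one extra layer remove all the remaining symmetry. Each layer is invariant in some direction, but no direction works for all layers. Unlike those of \cite{EPT}, our moving profiles are not supported in small balls, which the theorem does not require.

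Section~\ref{sec:density} is not needed for Theorem~\ref{main}. There we use the same ideas to prove the second theorem of \cite{EPT}, on the density of quasi-periodic data for $d=2$, and to extend it to all $d$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Fix pairwise disjoint arcs $I_j=[s_j-r,s_j+r]\subset\T$, $0\le j\le N$, with $0<r<\pi$. Fix $F\in C^\infty(\T)$ with
\[
F=\nu_j\quad\text{on } I_j,\qquad 1\le j\le N .
\]
To show that a smooth map $U:\T^N\to X$ is an embedding, it suffices to find a continuous linear map $X\to\C^N$ that sends $U(\theta)$ to $(e^{i\theta_1},\dots,e^{i\theta_N})$. Indeed, $U$ is then an injective immersion of a compact manifold.

\subsection{The case $d\ge3$}\label{high}
For $0\le j\le N$ choose $a_j\in C^\infty(\T,[0,1])$ supported in $I_j$, with $a_j(s_j)=1$. Define
\begin{equation}\label{U}
\begin{gathered}
U(\theta)=A\,e_2+B_\theta\,e_3,\\
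A=F(x_1)+a_0(x_1)\sum_{k=3}^d\cos x_k,\qquad
B_\theta=\sum_{j=1}^Na_j(x_1)\cos(x_2-\theta_j).
\end{gathered}
\end{equation}

\emph{Euler equations.} Put $u=U(\theta+\nu t)$ and $B=B_{\theta+\nu t}$. Since $\partial_2A=\partial_3B=0$, we have $\Div u=0$ and
\[
\partial_tu+u\cdot\nabla u=(B\,\partial_3A)\,e_2+(\partial_tB+A\,\partial_2B)\,e_3 .
\]
For $j\ge1$ we have $a_ja_0=0$ and $a_jA=a_j\nu_j$. The first identity gives $B\,\partial_3A=0$. The second gives
\begin{equation}\label{transport}
\partial_tB+A\,\partial_2B=\sum_{j=1}^Na_j(x_1)\,(\nu_j-A)\sin(x_2-\theta_j-\nu_jt)=0 .
\end{equation}
So $u$ solves \eqref{euler} with $p=0$.

\emph{Embedding.} We have $B_\theta(s_j,0)+iB_\theta(s_j,\pi/2)=e^{i\theta_j}$, and the left side is a continuous linear function of $U(\theta)$.

\emph{Non-symmetry.} Suppose that $\xi\cdot\nabla U(\theta)\equiv0$. For $x_1\in I_1$ the third component reads
\[
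\xi_1\,a_1'(x_1)\cos(x_2-\theta_1)=\xi_2\,a_1(x_1)\sin(x_2-\theta_1).
\]
Neither $a_1'$ nor $a_1$ vanishes identically on $I_1$. Taking $x_2=\theta_1$ and $x_2=\theta_1+\pi/2$ therefore gives $\xi_1=\xi_2=0$. At $x_1=s_0$ the second component now reads $\sum_{k\ge3}\xi_k\sin x_k\equiv0$. Hence $\xi=0$. \qed

\subsection{The case $d=2$}\label{plane}
Let $Jy=(-y_2,y_1)$. For $f\in C^\infty(\R)$ vanishing on $[r^2,\infty)$, put
\begin{equation}\label{vortex}
V(y)=f(|y|^2)\,Jy,\qquad P(y)=-\frac12\int_{|y|^2}^\infty f(s)^2\,ds .
\end{equation}
The operator $Jy\cdot\nabla$ annihilates radial functions, so $\Div V=0$ and
\[
V\cdot\nabla V=-f(|y|^2)^2\,y=-\nabla P .
\]
Both $V$ and $P$ vanish for $|y|\ge r$, so we may regard them as defined on $\T^2$. Take $0\le f\le1$ with $f(0)=1$, and define
\begin{equation}\label{U2}
U(\theta)=F(x_1)\,e_2+\sum_{j=1}^NV(x_1-s_j,\,x_2-\theta_j).
\end{equation}

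\emph{Euler equations.} Let $u=U(\theta+\nu t)$ and $p=\sum_{j=1}^NP(y^j)$, where $y^j=(x_1-s_j,\,x_2-\theta_j-\nu_jt)$. Clearly $\Div u=0$. On the strip $I_j\times\T$, $j\geq1$, we have $u=\nu_je_2+V(y^j)$, so
\[
\partial_tu+u\cdot\nabla u=(V\cdot\nabla V)(y^j)=-\nabla p .
\]
Off these strips $u=F(x_1)e_2$ and $p=0$, and every term of \eqref{euler} vanishes.

\emph{Embedding.} The first component of $U(\theta)$ satisfies
\[
\int_\T U(\theta)_1(s_j,x_2)\,e^{ix_2}\,dx_2=c\,e^{i\theta_j},\qquad
c=-i\int_{-r}^rf(s^2)\,s\sin s\,ds\ne0 .
\]

\emph{Non-symmetry.} At the point $(s_1,\theta_1)$ we have $\xi\cdot\nabla U(\theta)=J\xi$, which is nonzero for $\xi\ne0$. \qed

\section{Density of quasi-periodic data}\label{sec:density}

A \emph{stream matrix} is a field $\Psi$ of antisymmetric real $d\times d$ matrices on $\T^d$. Its velocity $(\Div\Psi)_i=\sum_k\partial_k\Psi_{ik}$ is divergence-free. For $d=2$, the entry $\psi=\Psi_{12}$ is the stream function, and $\Div\Psi=\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$. For $d=3$, a stream matrix amounts to a vector potential.

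\begin{theorem}\label{dense}
Let $d\ge2$, $N\ge0$, $\nu\in\R^N$ and $1\le q\le\infty$, and let $\Psi\in L^q(\T^d)$ be a stream matrix. There are smooth stream matrices $\Psi^n$ and non-symmetric embeddings $U^n:\T^N\to X$ such that:
\begin{enumerate}
\item $U^n(0)=\Div\Psi^n$, and $U^n(\theta+\nu t)$ solves \eqref{euler} for every $\theta$;
\item $\Psi^n\to\Psi$ in $L^q$, strongly if $q<\infty$ and weak-$*$ if $q=\infty$.
\end{enumerate}
\end{theorem}

For $d=2$ this is \cite[Theorem~1.3]{EPT}, except that there $\nu$ is multiplied by a constant depending on $n$. The case $d\ge3$ is left open in \cite{EPT}.

\begin{proof}
The case $N=0$, a single steady field, follows from the case $N=1$, $\nu=0$. So let $N\ge1$. It suffices to treat a trigonometric polynomial $\Psi$, and to obtain (1) together with
\begin{equation}\label{goal}
\Psi^n\to\Psi\ \text{ in }L^1,\qquad \limsup_n\|\Psi^n\|_\infty\le\|\Psi\|_\infty .
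\end{equation}
Indeed, a bounded sequence in $L^\infty$ that converges in $L^1$ also converges in every $L^q$ with $q<\infty$, and weak-$*$ in $L^\infty$. The Fej\'er means of a general $\Psi$ converge to it in $L^q$ if $q<\infty$, and boundedly in $L^1$ if $q=\infty$. A diagonal sequence then gives (2).

We shall use that a sum of Euler solutions whose velocities have disjoint supports is again a solution.

\smallskip
\emph{The case $d=2$.} We first approximate $\psi$ by radial bumps, as in \cite{EPT}. By Vitali's covering theorem, there are finitely many disjoint closed discs, of varying radii less than $1/n$, that miss the circle $\{x_1=0\}$ and cover $\T^2$ up to a set of measure less than $1/n$. Let $c_l$ be their centres. Choose smooth radial cutoffs $0\le\chi_l\le1$, supported in these discs and equal to $1$ near $c_l$, with $\sum_l\chi_l=1$ off a set of measure less than $2/n$. Then
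\[
\phi_n=\sum_l\psi(c_l)\chi_l
\]
is bounded by $\|\psi\|_\infty$, and tends to $\psi$ in $L^1$ by uniform continuity. The field $\nabla^\perp\phi_n$ is a sum of disjoint vortices of the form \eqref{vortex}, so it is steady. It vanishes for $|x_1|\le\delta$, for some $0<\delta<1/n$.

Take $U$ from \eqref{U2}, with the arcs $I_j$ inside $(0,\delta)$, and with $F$ odd, supported in $(-\delta,\delta)$ and bounded by $|\nu|$. The shear has the periodic stream function $-\int_{-\delta}^{x_1}F$, and $V$ has the stream function $\frac12\int_{|y|^2}^\infty f$. Both are $O(\delta)$ uniformly. Hence $U^n=\nabla^\perp\phi_n+U$ satisfies (1) and \eqref{goal}. It is a non-symmetric embedding, because the arguments of Section~\ref{plane} only use points with $0<x_1<\delta$.

\smallskip
\emph{The case $d\ge3$. Step 1: a steady approximation.} Let $v=\Div\Psi$. Its mean is zero. Its Fourier coefficient at $k\in\Z^d\setminus\{0\}$ is orthogonal to $k$, and the hyperplane $k^\perp$ has a basis of integer vectors. Hence $v$ is a finite sum of shears,
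\[
v=\sum_l f_l\,\eta_l,\qquad \eta_l\in\Z^d\setminus\{0\},\qquad \eta_l\cdot\nabla f_l=0,
\]
where the $f_l$ are real trigonometric polynomials of mean zero. By adding and subtracting one shear, we may assume that $f_1=\cos x_2$ and $\eta_1=e_1$.

We move these shears into disjoint pipes, as in \cite{DS}. Since $d\ge3$, each set $\R\eta_l+\R\eta_m$ projects to a null set in $\T^d$. So for generic points $z_l$ the closed curves $\gamma_l=z_l+\R\eta_l\subset\T^d$ are pairwise disjoint. Their projections to the $(x_1,x_2)$-torus form a compact null set, and so miss some closed disc $D$.

Choose smooth functions $\varphi_l$ of mean $1$ with $\eta_l\cdot\nabla\varphi_l=0$, supported in disjoint thin tubes around the $\gamma_l$ that miss $D\times\T^{d-2}$. (Average a small bump at $z_l$ along the direction $\eta_l$.) Put
\[
v_n(x)=\sum_lf_l(x)\,\varphi_l(nx)\,\eta_l .
\]
Each summand is constant along its own direction, and their supports are disjoint. So $\Div v_n=0$ and $v_n\cdot\nabla v_n=0$. The nonzero frequencies of $\varphi_l(nx)$ lie in $n\Z^d$. Hence $v_n$ has mean zero for large $n$, and the bounded sequence $v_n$ tends to $v$ weak-$*$ in $L^\infty$. Finally, $v_n$ vanishes on $D_n\times\T^{d-2}$, where $D_n$ is a disc with $nD_n=D$, of radius $\delta=O(1/n)$.

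\smallskip
\emph{Step 2: inserting the torus.} Let $y=(\rho\cos\alpha,\rho\sin\alpha)$ be the position of $(x_1,x_2)$ relative to the centre of $D_n$. Take $F$ and $B_\theta$ as in Section~\ref{high}, with the arcs $I_j$ and the support of $F$ inside $(0,\delta)$, and with $|F|\le|\nu|$. Define
\[
Z(\theta)=F(\rho)\,Jy+\delta\,B_\theta(\rho,\alpha)\,e_3\quad\text{on }D_n\times\T^{d-2},
\]
and extend it by zero. This field has mean zero, has size $O(\delta)$, and depends only on $(x_1,x_2)$. Its planar part is a steady vortex of the form \eqref{vortex}. Since $Jy\cdot\nabla=\partial_\alpha$, the third component of the Euler equation for $Z(\theta+\nu t)$ is
\[
(\partial_t+F(\rho)\,\partial_\alpha)\,B_{\theta+\nu t}(\rho,\alpha)=0,
\]
which holds as in \eqref{transport}. So, with $U^n=v_n+Z$, every $U^n(\theta+\nu t)$ solves \eqref{euler}. The map $U^n$ is an embedding, because $B_\theta$ can be read off linearly from $U^n(\theta)$.

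Suppose that $\xi\cdot\nabla U^n(\theta)\equiv0$. By disjointness of supports, $\xi\cdot\nabla$ annihilates both $Z(\theta)$ and $\varphi_1(nx)\cos x_2$. A nonzero function supported in a small ball is not invariant in any direction. Applied to $Z(\theta)$, as a function of $(x_1,x_2)$, this gives $\xi_1=\xi_2=0$. It follows that $\xi\cdot\nabla\varphi_1\equiv0$. Applied to $\varphi_1$, as a function of $(x_2,\dots,x_d)$, the same fact gives $\xi=0$.

\smallskip
\emph{Step 3: convergence.} For large $n$ the field $w^n=U^n(0)-v$ is divergence-free with mean zero. So $w^n=\Div R^n$ for the smooth stream matrix
\[
R^n_{ik}=\Delta^{-1}\bigl(\partial_kw^n_i-\partial_iw^n_k\bigr).
\]
Fix $d<s<\infty$. The linear map $w^n\mapsto R^n$ is bounded from $L^s$ to $W^{1,s}$ by the Calder\'on--Zygmund inequality, and $W^{1,s}(\T^d)$ embeds compactly in $C(\T^d)$. Since $w^n\to0$ weakly in $L^s$, we get $R^n\to0$ uniformly. Thus $\Psi^n=\Psi+R^n$ satisfies (1) and \eqref{goal}.
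\end{proof}

\end{document}
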